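\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hs}{{H^*}}
\newcommand{\Hn}{{\widehat H_n}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{\bf A Short Proof of the Polynomial Rate of the Gamma-Smoothed NPMLE in Poisson Empirical Bayes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The prior in a Poisson mixture model can in general be recovered only at a logarithmic rate. Kim (2026) showed that if the prior is a mixture of Gamma densities with a known shape and rates in $[L,U]$, then a smooth nonparametric maximum likelihood estimator (NPMLE) recovers it at a polynomial rate in total variation. That proof uses Laguerre derivative bounds, a Jackson-type approximation theorem and bounds on polynomial coefficients. We give a short proof that needs none of these. The error in the prior and the error in the law of the counts are two values of one power series with nonnegative coefficients, and H\"older's inequality compares them. The resulting exponent is explicit, is at least $1/(2+2U)$, and exceeds the earlier one for every $(L,U)$. The known guarantees for posterior means, posterior densities and marginal coverage follow in a few more lines.
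\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that we observe counts $X_1,\ldots,X_n$ from the Poisson mixture model
\begin{equation}\label{eq:poisson}
X_i\mid\theta_i\overset{ind}{\sim}\mathrm{Poi}(\theta_i),\qquad \theta_i\overset{iid}{\sim}G^*,\qquad i=1,\ldots,n,
\end{equation}
with an unknown prior $G^*$. Empirical Bayes (EB) methods, which go back to \citet{Robbins1956}, use the whole sample to learn about each latent $\theta_i$. Posterior means can be estimated at a nearly parametric rate \citep{PW2021,JPW2025}. Plug-in confidence sets call for an estimate of $G^*$ itself, and here the rate is in general only logarithmic \citep{Miao2024}.

\citet{Kim2026} avoids this obstacle by taking $G^*$ to be a Gamma mixture and fitting it by nonparametric maximum likelihood. The central result of that paper, Theorem~3.3, says that the fitted density converges in total variation at a polynomial rate. The guarantees given there for posterior densities and for the coverage of EB confidence sets both rest on it. The purpose of this note is to prove that theorem by elementary means.

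\subsection{Main contributions}
\begin{itemize}
\item We prove the polynomial rate under the original assumptions (Theorem~\ref{thm:prior}). The entire proof, including the likelihood analysis, is Appendix~\ref{app:main}. Its tools are the binomial series and the inequalities of Markov, Jensen and H\"older. It involves no approximating polynomial and no choice of degree.

\item The key step is a deterministic inequality that bounds the distance between two Gamma mixtures by a power of the distance between their count distributions (Lemma~\ref{lem:stability}). Its constant and exponent are explicit. The rate it gives has a larger exponent than that of \citep{Kim2026}, and one logarithmic factor disappears (Remark~\ref{rem:strength}).

\item We recover the other rate theorems of \citep{Kim2026}, for the marginal density, the posterior mean, the posterior density and marginal coverage (Theorems~\ref{thm:marginal}, \ref{thm:mean} and~\ref{thm:posterior}). The last two inherit the improved exponent.
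\end{itemize}

\subsection{Related work}
The model, the estimator and the polynomial rate are due to \citet{Kim2026}, whose proof is the only one we know of. It adapts the polynomial approximation method of \citep{Miao2024,Han2023}, and Appendix~\ref{app:discussion} compares it with ours. \citet{KimSen2026} treat the Gaussian counterpart, where Fourier methods are available.

The ingredients of our argument are known. Writing a $\chi^2$-type distance between mixtures as a double integral is the second moment method \citep{IS2003}. Expanding it in moment differences is standard for Gaussian mixtures \citep{WuYang2020}; see also \citet{ZV2026} for Gaussian and Poisson mixtures. The two kernels that we compute are instances of a formula for exponential families with quadratic variance function; see \citet{Kunisky2021}. Behind them lies the diagonalization of the Poisson--Gamma pair by Laguerre and Meixner polynomials \citep[Section~4.2]{DKS2008}, and \citet{PW2021} use a related Laguerre expansion for regret lower bounds. The H\"older step is the usual interpolation inequality for ill-posed problems in Hilbert scales \citep{Natterer1984}. What we add is the observation that, with $\mathrm{Gamma}(\kappa,L)$ as the reference prior, these facts give the rate directly.

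For the likelihood analysis we use the basic inequality for convex models of \citet{vdG1996} (see also \citet{Patilea2001}) and the truncation of the counts used by \citet{JPW2025}. These references are given for credit, and every step is proved below.

\section{Hierarchical Poisson model and smooth NPMLE}\label{sec:model}
This section fixes the setting, which is that of \citep{Kim2026}. Let $\Pc(A)$ be the set of probability measures on $A$. For a known shape $\kappa>0$ and an unknown $\Hs\in\Pc((0,\infty))$, assume that
\begin{equation}\label{eq:model}
X_i\mid\theta_i\overset{ind}{\sim}\mathrm{Poi}(\theta_i),\qquad
\theta_i\mid\lambda_i\overset{ind}{\sim}\mathrm{Gamma}(\kappa,\lambda_i),\qquad
\lambda_i\overset{iid}{\sim}\Hs .
\end{equation}
Given the rate $\lambda_i=\lambda$, the density of $\theta_i$ and the probability mass function (pmf) of $X_i$ are
\begin{equation}\label{eq:kernels}
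\gamma_\lambda(\theta):=\frac{\lambda^\kappa\theta^{\kappa-1}e^{-\lambda\theta}}{\Gamma(\kappa)},\qquad
r_\lambda(x):=\frac{b_x\,\lambda^\kappa}{(1+\lambda)^{x+\kappa}},\qquad
b_x:=\frac{\Gamma(x+\kappa)}{x!\,\Gamma(\kappa)},
\end{equation}
for $\theta>0$ and $x=0,1,2,\ldots$. We let $r_\infty$ be the point mass at $0$. The positive numbers $b_j$ are the coefficients of the binomial series
\begin{equation}\label{eq:binomial}
(1-z)^{-\kappa}=\sum_{j\ge0}b_jz^j,\qquad |z|<1 .
\end{equation}
A mixing distribution $H$ induces the prior density $g_H:=\int\gamma_\lambda\diff H(\lambda)$ and the marginal pmf $f_H:=\int r_\lambda\diff H(\lambda)$. An NPMLE over a class $\Cc\subseteq\Pc((0,\infty])$ is any measurable choice of
\begin{equation}\label{eq:npmle}
\Hn\in\argmax_{H\in\Cc}\sum_{i=1}^n\log f_H(X_i),
\end{equation}
and $g_\Hn$ is the \emph{smooth NPMLE}.

\section{Statistical properties of the smooth NPMLE}\label{sec:main}
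In this section we first bound the error of $f_\Hn$ and then transfer the bound to $g_\Hn$. We assume $n\ge2$ throughout. The symbol $\lesssim$ hides a constant that depends only on its subscripts, and $\TV$ is half the $L^1$ distance.

\subsection{Marginal density estimation}
It is convenient to compare two pmfs by their triangular discrimination
\[
\Delta(f_1,f_2):=\sum_{x\ge0}\frac{(f_1(x)-f_2(x))^2}{f_1(x)+f_2(x)}\in[0,2].
\]
The following bound is proved in Appendix~\ref{app:marginal}.

\begin{theorem}\label{thm:marginal}
Assume \eqref{eq:model} with $\Hs\in\Pc([L,\infty))$ for some $L>0$. Let $\Hn$ solve \eqref{eq:npmle} for a convex class $\Cc$ that contains $\Hs$. Then
\[
\E\bigl[\Delta(f_\Hn,f_\Hs)\bigr]\le\frac4n\left(\Bigl\lceil\frac{\log n}{\log(1+L/2)}\Bigr\rceil+2^{\kappa+1}\right)\lesssim_{\kappa,L}\frac{\log n}{n}.
\]
\end{theorem}

Since $\sum_x(\sqrt{f_1(x)}-\sqrt{f_2(x)})^2\le\Delta(f_1,f_2)$, the case $\Cc=\Pc((0,\infty])$ gives the Hellinger bound of \citep[Theorem~3.1]{Kim2026}.

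\subsection{Prior density estimation}
We now state the main theorem. Its proof is in Appendix~\ref{app:prior}.

\begin{theorem}\label{thm:prior}
Assume \eqref{eq:model} with $\kappa>0$ and $\Hs\in\Pc([L,U])$, where $0<L<U<\infty$. Let $\Hn$ solve \eqref{eq:npmle} for $\Cc=\Pc([L,U])$, and put
\begin{equation}\label{eq:alpha}
q:=1-\frac LU,\qquad \alpha:=\frac{\log(1/q)}{2\{\log(1/q)+\log(1+L)\}}\in(0,1/2).
\end{equation}
Then
\[
\E\bigl[\TV(g_\Hn,g_\Hs)\bigr]\lesssim_{\kappa,L,U}\Bigl(\frac{\log n}{n}\Bigr)^{\alpha}.
\]
\end{theorem}

\begin{remark}[Relation to the original statement]\label{rem:strength}
Under the same assumptions, Theorem~3.3 of \citep{Kim2026} gives the bound $n^{-\alpha_*}(\log n)^{(1-\kappa)_++\alpha_*}$ for some $\alpha_*\in(0,1/2)$ depending only on $(L,U)$. Theorem~\ref{thm:prior} implies this statement, with $\alpha_*=\alpha$ and without the factor $(\log n)^{(1-\kappa)_+}$. It also implies the statement for the explicit $\alpha_*$ found in \citep{Kim2026}, because that value satisfies
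\begin{equation}\label{eq:compare}
\alpha_*<\frac1{2+16U}<\frac1{2+2U}\le\alpha ;
\end{equation}
see Appendix~\ref{app:discussion}. For $[L,U]=[1,2]$, for example, $\alpha=1/4$ while $\alpha_*\approx0.005$.
\end{remark}

\section{Posterior estimation and marginal coverage sets}\label{sec:consequences}
This section records the consequences for EB inference. Nothing in it is needed for Theorem~\ref{thm:prior}. Let $(\theta,X)$ be a new draw from \eqref{eq:model}, independent of the sample.

\subsection{Posterior mean estimation}
The posterior mean under $H$ is given by Robbins's formula $\hat\theta_H(x)=(x+1)f_H(x+1)/f_H(x)$, which we read as $0$ when $f_H(x)=0$. The next result is \citep[Theorem~3.2]{Kim2026}, and Appendix~\ref{app:mean} derives it from Theorem~\ref{thm:marginal}.

\begin{theorem}\label{thm:mean}
In the setting of Theorem~\ref{thm:marginal},
\[
\E\bigl[(\hat\theta_\Hn(X)-\hat\theta_\Hs(X))^2\bigr]\lesssim_{\kappa,L}\frac{(\log n)^3}{n}.
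\]
\end{theorem}

\subsection{Posterior densities and coverage}
For $H\in\Pc([L,U])$, let $Q_H$ be the joint law of $(\theta,X)$ under $H$, and let $\pi_H(\cdot\mid x)$ be the posterior density. Fix $\beta\in(0,1)$. The EB confidence set of \citep{Kim2026} is $\hat{\mathcal I}_n(x):=\{\theta:\pi_\Hn(\theta\mid x)\ge\hat k_n\}$, where $\hat k_n$ is the largest $k$ for which $Q_\Hn\{\pi_\Hn(\theta\mid X)\ge k\}\ge1-\beta$. The following sharpens \citep[Theorems~3.4 and~4.2]{Kim2026} and is proved in Appendix~\ref{app:posterior}.

\begin{theorem}\label{thm:posterior}
In the setting of Theorem~\ref{thm:prior}, each of
\[
\sum_{x\ge0}f_\Hs(x)\,\TV\bigl(\pi_\Hn(\cdot\mid x),\pi_\Hs(\cdot\mid x)\bigr)
\qquad\text{and}\qquad
\bigl|\P(\theta\in\hat{\mathcal I}_n(X)\mid\Hn)-(1-\beta)\bigr|
\]
has expectation $\lesssim_{\kappa,L,U}(\log n/n)^\alpha$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem[Diaconis et~al.(2008)]{DKS2008}
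P.~Diaconis, K.~Khare and L.~Saloff-Coste. Gibbs sampling, exponential families and orthogonal polynomials. \emph{Statistical Science}, 23:151--178, 2008.

\bibitem[Han et~al.(2023)]{Han2023}
F.~Han, Z.~Miao and Y.~Shen. Nonparametric mixture MLEs under Gaussian-smoothed optimal transport distance. \emph{IEEE Transactions on Information Theory}, 69, 2023.

\bibitem[Ingster and Suslina(2003)]{IS2003}
Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

\bibitem[Jana et~al.(2025)]{JPW2025}
S.~Jana, Y.~Polyanskiy and Y.~Wu. Optimal empirical Bayes estimation for the Poisson model via minimum-distance methods. \emph{Information and Inference}, 2025.

\bibitem[Kim(2026)]{Kim2026}
T.~Kim. Poisson empirical Bayes via Gamma-smoothed nonparametric maximum likelihood. arXiv:2605.03594, 2026.

\bibitem[Kim and Sen(2026)]{KimSen2026}
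T.~Kim and B.~Sen. Empirical Bayes estimation and inference via smooth nonparametric maximum likelihood. arXiv:2603.27843, 2026.

\bibitem[Kunisky(2020)]{Kunisky2021}
D.~Kunisky. Hypothesis testing with low-degree polynomials in the Morris class of exponential families. arXiv:2011.03693, 2020.

\bibitem[Miao et~al.(2024)]{Miao2024}
Z.~Miao, W.~Kong, R.~K. Vinayak, W.~Sun and F.~Han. Fisher--Pitman permutation tests based on nonparametric Poisson mixtures with application to single cell genomics. \emph{Journal of the American Statistical Association}, 119, 2024.

\bibitem[Natterer(1984)]{Natterer1984}
F.~Natterer. Error bounds for Tikhonov regularization in Hilbert scales. \emph{Applicable Analysis}, 18:29--37, 1984.

\bibitem[Patilea(2001)]{Patilea2001}
V.~Patilea. Convex models, MLE and misspecification. \emph{Annals of Statistics}, 29:94--123, 2001.

\bibitem[Polyanskiy and Wu(2021)]{PW2021}
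Y.~Polyanskiy and Y.~Wu. Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943, 2021.

\bibitem[Robbins(1956)]{Robbins1956}
H.~Robbins. An empirical Bayes approach to statistics. In \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, volume~1, pages 157--163, 1956.

\bibitem[van~de Geer(1996)]{vdG1996}
S.~van~de Geer. Rates of convergence for the maximum likelihood estimator in mixture models. \emph{Journal of Nonparametric Statistics}, 6:293--310, 1996.

\bibitem[Wu and Yang(2020)]{WuYang2020}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics}, 48:1981--2007, 2020.

\bibitem[Zhang and Volgushev(2026)]{ZV2026}
Y.~Zhang and S.~Volgushev. Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures. arXiv:2604.12087, 2026.
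\end{thebibliography}

\clearpage
\begin{center}{\LARGE\bf Appendix}\end{center}
\appendix

\section{Discussion of the proof and the exponent}\label{app:discussion}
\paragraph*{Comparison of the proofs}
The proof in \citep{Kim2026} dualizes total variation and approximates the Gamma transform of each bounded test function by $m+1$ negative binomial probabilities. This takes three lemmas (D.3--D.5 there). They bound derivatives of all orders through Laguerre polynomials, apply a Jackson-type theorem at an order that grows with $m$, and track the coefficients through two changes of basis. The degree $m$ is then tuned to $n$.

Lemma~\ref{lem:stability} replaces all of these steps. It attaches to two mixing distributions a power series $\Psi$ with nonnegative coefficients. The value $\Psi(1)$ is a $\chi^2$-type distance between the priors, and $\Psi(1/(1+L))$ is the same distance between the count distributions. Compact support bounds $\Psi$ at the point $1/q>1$. As $1$ lies between $1/(1+L)$ and $1/q$, H\"older's inequality finishes the proof.

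\paragraph*{Comparison of the exponents}
We verify \eqref{eq:compare}. Write $\alpha=1/(2+2R)$ with $R=\log(1+L)/\log(1/q)$. Since $\log(1+L)\le L$ and $\log(1/q)\ge L/U$, we have $R\le U$. By \citep[Remark~D.1]{Kim2026}, $\alpha_*=1/(2+2R_*)$ with $R_*=\log B/(\tau\log2)$, where
\[
\log B=\frac{4+3L+3U+2LU}{U-L},\qquad
\tau=\min\Bigl\{\frac14,\frac{eL(1+L)}{4(U-L)(1+L+U)}\Bigr\}.
\]
Here $\log B>2U(1+L)/(U-L)$, and $1+L+U>2L$ gives $1/\tau>8(U-L)/\{e(1+L)\}$. Hence $R_*>16U/(e\log2)>8U$, which proves \eqref{eq:compare}. We do not claim that $\alpha$ is the minimax exponent.

\section{Proofs for Section~\ref{sec:main}}\label{app:main}
\subsection{Proof of Theorem~\ref{thm:marginal}}\label{app:marginal}
\begin{proof}
Write $f=f_\Hs$, $\hat f=f_\Hn$ and $\Delta=\Delta(\hat f,f)$, and let $p_n$ be the empirical pmf. Since $f>0$, the function $h:=(\hat f-f)/(\hat f+f)$ is well defined. It satisfies $|h|\le1$ and $\sum_x(\hat f+f)h^2=\Delta$. The mixture $(\Hn+\Hs)/2$ belongs to $\Cc$, so its likelihood is at most that of $\Hn$. Thus
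\[
0\le\frac1n\sum_{i=1}^n\log\frac{2\hat f(X_i)}{\hat f(X_i)+f(X_i)}=\frac1n\sum_{i=1}^n\log(1+h(X_i))\le\sum_xp_nh .
\]
Summing the identity $2fh=(\hat f-f)-(\hat f+f)h^2$ gives $\sum_xfh=-\Delta/2$. Therefore, for every integer $K\ge1$,
\[
\frac\Delta2\le\sum_x(p_n-f)h\le\sum_{x<K}\Bigl\{\frac{(p_n-f)^2}{f}+\frac{fh^2}{4}\Bigr\}+\sum_{x\ge K}(p_n+f).
\]
Now $\sum_xfh^2\le\Delta$ and $\E[(p_n(x)-f(x))^2]\le f(x)/n$, so
\begin{equation}\label{eq:truncation}
\E[\Delta]\le\frac{4K}{n}+8\,\P(X_1\ge K).
\end{equation}
Finally, $\E[(1+L/2)^{X_1}]=\E[e^{L\theta_1/2}]=\E[(1-L/(2\lambda_1))^{-\kappa}]\le2^\kappa$, and Markov's inequality gives
\begin{equation}\label{eq:tail}
\P(X_1\ge K)\le2^\kappa(1+L/2)^{-K}.
\end{equation}
Take $K=\lceil\log n/\log(1+L/2)\rceil$ in \eqref{eq:truncation} and \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prior}}\label{app:prior}
\begin{proof}
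The class $\Pc([L,U])$ is convex and contains $\Hs$. By Lemma~\ref{lem:stability} below, Jensen's inequality and Theorem~\ref{thm:marginal},
\[
\E\bigl[\TV(g_\Hn,g_\Hs)\bigr]\le\frac12\Bigl(\frac UL\Bigr)^{\kappa/2}\bigl\{2\,\E[\Delta(f_\Hn,f_\Hs)]\bigr\}^\alpha\lesssim_{\kappa,L,U}\Bigl(\frac{\log n}{n}\Bigr)^\alpha. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stability}
Let $\alpha$ be as in \eqref{eq:alpha}. For all $H_1,H_2\in\Pc([L,U])$,
\[
\TV(g_{H_1},g_{H_2})\le\frac12\Bigl(\frac UL\Bigr)^{\kappa/2}\bigl\{2\Delta(f_{H_1},f_{H_2})\bigr\}^{\alpha}.
\]
\end{lemma}

\begin{proof}
Put $\mu:=H_1-H_2$, $M:=(U/L)^\kappa$ and $s:=1/(1+L)$. For $\lambda,\lambda'\in[L,U]$, write $u:=1-L/\lambda$ and $u':=1-L/\lambda'$, which lie in $[0,q]$. For $0<t\le1/q$ we have $0\le tuu'\le q<1$, so \eqref{eq:binomial} converges uniformly and gives
\begin{equation}\label{eq:Psi}
\Psi(t):=\iint(1-tuu')^{-\kappa}\diff\mu(\lambda)\diff\mu(\lambda')=\sum_{j\ge0}b_jm_j^2\,t^j,\qquad m_j:=\int u^j\diff\mu(\lambda).
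\end{equation}
We examine $\Psi$ at three points. Fubini's theorem applies in (i) and (ii) because $\mu$ is a finite signed measure and $(1-tuu')^{-\kappa}\le M$.

(i) \emph{The point $t=1$.} Let $\nu:=\lambda+\lambda'-L>0$. Then $L\nu/(\lambda\lambda')=1-uu'$, and by \eqref{eq:kernels},
\[
\frac{\gamma_\lambda\gamma_{\lambda'}}{\gamma_L}=\Bigl(\frac{\lambda\lambda'}{L\nu}\Bigr)^\kappa\gamma_\nu=(1-uu')^{-\kappa}\gamma_\nu .
\]
Integrate over $\theta$ and against $\mu\otimes\mu$. Since $\gamma_\nu$ and $\gamma_L$ are probability densities, the Cauchy--Schwarz inequality yields
\[
\Psi(1)=\int_0^\infty\frac{(g_{H_1}-g_{H_2})^2}{\gamma_L}\diff\theta\ge4\,\TV(g_{H_1},g_{H_2})^2 .
\]

(ii) \emph{The point $t=s$.} Let $\omega:=s(\nu+\lambda\lambda')>0$. Then $1+\omega=(1+\lambda)(1+\lambda')/(1+L)$ and $L\omega/(\lambda\lambda')=s(1-uu'+L)=1-suu'$. By \eqref{eq:kernels},
\[
\frac{r_\lambda r_{\lambda'}}{r_L}=\Bigl(\frac{\lambda\lambda'}{L\omega}\Bigr)^\kappa r_\omega=(1-suu')^{-\kappa}r_\omega .
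\]
Sum over $x$ and integrate against $\mu\otimes\mu$. Since \eqref{eq:kernels} also shows that $r_\lambda\le Mr_L$ for $\lambda\in[L,U]$, we have $f_{H_1}+f_{H_2}\le2Mr_L$, and so
\[
\Psi(s)=\sum_{x\ge0}\frac{(f_{H_1}(x)-f_{H_2}(x))^2}{r_L(x)}\le2M\Delta(f_{H_1},f_{H_2}).
\]

(iii) \emph{The point $t=1/q$.} Each $m_j$ is a difference of two numbers in $[0,q^j]$. Hence
\[
\Psi(1/q)\le\sum_{j\ge0}b_jq^j=(1-q)^{-\kappa}=M .
\]

The definition \eqref{eq:alpha} says that $s^{2\alpha}(1/q)^{1-2\alpha}=1$. H\"older's inequality, applied to the series in \eqref{eq:Psi}, now gives
\[
4\,\TV(g_{H_1},g_{H_2})^2\le\Psi(1)\le\Psi(s)^{2\alpha}\,\Psi(1/q)^{1-2\alpha}\le M\bigl\{2\Delta(f_{H_1},f_{H_2})\bigr\}^{2\alpha}. \qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:consequences}}
\subsection{Proof of Theorem~\ref{thm:mean}}\label{app:mean}
Bounding the regret by a truncated Hellinger-type distance is the approach of \citep{JPW2025,Kim2026}. We carry it out directly for $\Delta$.

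\begin{proof}
Keep the notation of Appendix~\ref{app:marginal}, and put $S:=\hat f+f$. By \eqref{eq:kernels}, every $H$ satisfies $(x+1)f_H(x+1)\le(x+\kappa)f_H(x)$. Hence $0\le\hat\theta_H(x)\le x+\kappa$ and $(x+1)S(x+1)\le(x+\kappa)S(x)$. Robbins's formula gives
\[
(\hat\theta_\Hn-\hat\theta_\Hs)(x)\,S(x)=2(x+1)(Sh)(x+1)-(\hat\theta_\Hn+\hat\theta_\Hs)(x)\,(Sh)(x).
\]
Squaring and dividing by $S(x)$, we get
\[
(\hat\theta_\Hn-\hat\theta_\Hs)^2(x)\,S(x)\le8(x+1)(x+\kappa)(Sh^2)(x+1)+8(x+\kappa)^2(Sh^2)(x).
\]
Sum this over $x<K$, using $f\le S$ and $\sum_xSh^2=\Delta$. For $x\ge K$, use the bound $|\hat\theta_\Hn(x)-\hat\theta_\Hs(x)|\le x+\kappa$ and the Cauchy--Schwarz inequality. The regret is then at most
\[
16(K+\kappa)^2\,\E[\Delta]+\bigl\{\E[(X+\kappa)^4]\,\P(X\ge K)\bigr\}^{1/2}.
\]
Take $K=\lceil2\log n/\log(1+L/2)\rceil$. The first term is $\lesssim_{\kappa,L}(\log n)^3/n$ by Theorem~\ref{thm:marginal}, and the second is $\lesssim_{\kappa,L}1/n$ by \eqref{eq:tail}.
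\end{proof}

\subsection{Proof of Theorem~\ref{thm:posterior}}\label{app:posterior}
The two reductions to the prior error are those of \citep{Kim2026}.

\begin{proof}
Let $T:=\TV(g_\Hn,g_\Hs)$. The laws $Q_\Hn$ and $Q_\Hs$ share the conditional law of $X$ given $\theta$, so $\TV(Q_\Hn,Q_\Hs)=T$ and $\TV(f_\Hn,f_\Hs)\le T$. Integrating and summing the inequality
\[
f_\Hs|\pi_\Hn-\pi_\Hs|\le|f_\Hn\pi_\Hn-f_\Hs\pi_\Hs|+|f_\Hn-f_\Hs|\,\pi_\Hn
\]
bounds the first quantity by $2T$.

Each $\pi_\Hn(\cdot\mid x)$ is real analytic and nonconstant on $(0,\infty)$, so its level sets are Lebesgue null. Thus $\pi_\Hn(\theta\mid X)$ has no atoms under $Q_\Hn$, and the event $\{\theta\in\hat{\mathcal I}_n(X)\}$ has $Q_\Hn$-probability exactly $1-\beta$. The second quantity is therefore at most $T$. Both claims now follow from Theorem~\ref{thm:prior}.
\end{proof}

\end{document}
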